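# Globally positive solutions of linear parabolic PDEs with Robin boundary conditions and coefficients unbounded in time

Claude

*Autonomous unpublished manuscript*

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain with outer unit normal $\mathbf n$. This paper concerns the solutions of

$$u_t=\operatorname{div}(A\nabla u+ua)+b\cdot\nabla u+a_0u,\qquad t\in\mathbb R,\ x\in\Omega,\tag{1a}$$

$$(A\nabla u+ua)\cdot\mathbf n+cu=0,\qquad t\in\mathbb R,\ x\in\partial\Omega,\tag{1b}$$

that exist and are positive for all time. All coefficients are measurable functions of $(t,x)$. The vector fields $a,b$ and the scalars $a_0,c$ need be bounded only on bounded time intervals, and $c$ may change sign. The matrix $A$ is bounded, possibly nonsymmetric, and satisfies
$$A(t,x)\xi\cdot\xi\ge G(x)\xi\cdot\xi,\qquad \xi\in\mathbb R^n,$$
where $G$ is a continuous field of symmetric positive definite matrices on $\overline\Omega$. Regular oblique derivative conditions can be put in the form (1b); see Section 0.

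Following the one-dimensional theory of Chow, Lu and Mallet-Paret [5], Mierczyński [13] proved that a globally positive solution is unique up to a constant factor. He assumed a $C^2$ boundary, a time-independent $C^1$ principal part and boundary operator, and a bounded $a_0$, and he used the exponential separation theorem of [19]. Húska [9] extended the theory to Lipschitz domains and bounded measurable coefficients; for the Dirichlet problem see [18], [10]. Mierczyński and Shen [15] allowed an unbounded $a_0$ driven by an ergodic flow, under integrability conditions, and obtained uniqueness for almost every realization. A recent account is [11]. In these works the coefficients are bounded or recurrent in time. We determine how fast $a_0$ may grow before uniqueness is lost, and what happens afterwards.

Let $d$ be the path distance in $\Omega$ for the Riemannian metric $G^{-1}$, extended by continuity to $\overline\Omega$, and let $D$ be its diameter. Let $P(\kappa)$ be the largest number of points of $\overline\Omega$ at mutual distances at least $1/\kappa$, with $P(0)=1$ and $P(\infty)=\infty$. Put

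$$\omega(t):=\operatorname*{ess\,sup}_\Omega a_0(t,\cdot)-\operatorname*{ess\,inf}_\Omega a_0(t,\cdot),\qquad 
\kappa:=\limsup_{t\to-\infty}\frac{\sqrt{\omega(t)}}{\log|t|}.$$

Denote by $\mathcal C$ the cone of nonnegative solutions defined for all $t\in\mathbb R$, and by $\dim\mathcal C$ the dimension of its linear span. The cone always has nonzero elements, and these are positive everywhere. The following statement is proved in Corollary 4.3.

**Theorem.** *Assume that*
$$\|a(t,\cdot)\|_\infty+\|b(t,\cdot)\|_\infty+\|c(t,\cdot)\|_\infty=o(\log|t|)\quad\text{as }t\to-\infty.\tag{2}$$

*(a) If $\kappa<1/D$, any two globally positive solutions of (1a)+(1b) are proportional.*

*(b) If $\kappa<\infty$, then $\dim\mathcal C\le C(1+\kappa)^n$, where $C$ depends only on $\Omega$ and the ellipticity bounds. The cone consists of the nonnegative combinations of $\dim\mathcal C$ fixed solutions.*

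*(c) Let $A=G$. If $n=1$, or if $\Omega$ is convex and $G$ is constant, then $\dim\mathcal C\le P(\kappa)$.*

*(d) Let $A=G$, $a=b=0$ and $c=c(x)\ge0$. For each $\kappa_0\in(0,\infty]$ there is a potential $a_0$ with $\kappa\le\kappa_0$ and $\dim\mathcal C\ge P(\kappa_0)$.*

Bounded coefficients give $\kappa=0$, so (a) contains the theorem of [13] and the uniqueness theorem of [9] for equations in divergence form. Since $P(1/D)\ge2$, uniqueness can fail already at $\kappa=1/D$, for every domain and every operator in (d). Part (d) also shows that (b) has the right order and that the bound in (c) is attained. For instance, for $u_t=u_{xx}+a_0u$ on $(0,D)$ with Neumann conditions and $\kappa\le\kappa_0$, the largest possible dimension is exactly $1+\lfloor\kappa_0D\rfloor$. In (a), the $o(\log|t|)$ of (2) cannot be replaced by $O(\log|t|)$ (Example 4.2).

The proofs measure the mass exchanged between different positive solutions. Over distance $\delta$ and time $\tau$ the exchange is at least of order $\exp(-\delta^2/4\tau-\omega\tau)$. For the best $\tau$ this equals $\exp(-\delta\sqrt\omega)$, the tunnelling rate of a double well [20]. Linear independence forces the total exchange to be finite. That principle comes from the theory of finite nonhomogeneous Markov chains [4], [21], and logarithmic thresholds of this kind are familiar in simulated annealing [8].

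To our knowledge the threshold, the dimension bounds and the examples are new. We do not treat nondivergence equations with measurable coefficients. The exact maximal dimension for $\kappa\ge1/D$ remains open outside case (c).

## 0. Preliminaries

Fix $\lambda>0$ with $G\ge\lambda I$ and $|A|\le1/\lambda$. The letter $C$ denotes large constants depending only on $\Omega$ and $\lambda$. A constant $C_\varepsilon$ may also depend on $G$ and on its subscript. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

We use three standard properties of Lipschitz domains. First, $|\Omega\cap B(x,r)|\ge r^n/C$ for $x\in\overline\Omega$ and $r\le1$. Second, $d$ is a geodesic metric on $\overline\Omega$, comparable with the Euclidean one. Third,
$$\int_{\partial\Omega}f^2\le C\|f\|_2(\|\nabla f\|_2+\|f\|_2),\qquad f\in H^1(\Omega).\tag{0.1}$$
As $G$ is continuous, a function $\psi$ that is $1$-Lipschitz for $d$ satisfies $G\nabla\psi\cdot\nabla\psi\le1$ a.e.

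A solution is a function $u\in L^2_{\rm loc}(H^1)\cap C(L^2)$ with $\langle u_t,\varphi\rangle+\mathcal B_t(u,\varphi)=0$ for all $\varphi\in H^1(\Omega)$, where
$$\mathcal B_t(u,\varphi):=\int_\Omega\big[(A\nabla u+ua)\cdot\nabla\varphi-(b\cdot\nabla u+a_0u)\varphi\big]+\int_{\partial\Omega}cu\varphi .$$
The initial value problem is uniquely solvable in $L^2(\Omega)$, its evolution operators $U(t,s)$ preserve order, and Duhamel's formula and the comparison principle hold (see [6], [14, Ch. 2]). The adjoints $U(t,s)^*$ solve a time-reversed problem of the same form, with $(A^T,-b,-a)$ in place of $(A,a,b)$.

In [13], $\partial\Omega$ is $C^2$, $A=A(x)$ is symmetric and $C^1$, and the boundary condition is $\partial_\nu u+cu=0$ with an outward $C^1$ field $\nu$. Put $\theta:=(A\mathbf n\cdot\mathbf n)/(\nu\cdot\mathbf n)$. Extend $\mathbf n$ and the tangential field $\mathbf t:=\theta\nu-A\mathbf n$ to Lipschitz fields on $\overline\Omega$, and set $S\xi:=(\mathbf t\cdot\xi)\mathbf n-(\mathbf n\cdot\xi)\mathbf t$. Then $(A+S)\nabla u\cdot\mathbf n=\theta\,\partial_\nu u$ on $\partial\Omega$. Since $S$ is antisymmetric, $\operatorname{div}(S\nabla u)$ is a first order term with bounded coefficients. That problem therefore has the form (1a)+(1b), with matrix $A+S$, bounded lower order terms, and $G=A$.

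**Lemma 0.1.** *Solutions are locally bounded and Hölder continuous up to $\partial\Omega$. There is $C_0=C_0(\Omega,\lambda)$ with the following property. Let $x\in\overline\Omega$ and $r\le1/C_0$. Let $u\ge0$ satisfy (1a)+(1b) in $(t-r^2,t+r^2]\times(\Omega\cap B(x,C_0r))$, with $|a|,|b|,|c|\le1/r$ and $|a_0|\le1/r^2$ there. Then*
$$u(t,x)\le C_0\,u(t+r^2,y)\qquad\text{for }y\in\overline\Omega,\ |x-y|\le r.$$

*Proof.* In the interior these are the local boundedness, Hölder and Harnack estimates of Aronson and Serrin [3], rescaled by $r$. Near the boundary, flatten $\partial\Omega$ by a bi-Lipschitz map $(x',x_n)\mapsto(x',x_n-\Phi(x'))$. The boundary term becomes
$$\int_{x_n=0}\tilde c\,u\varphi=-\int_{x_n>0}\tilde c(t,x')\,\partial_n(u\varphi),\qquad|\tilde c|\le C/r,$$
and can be absorbed into $a$ and $b$. The even extension of $u$ then solves an equation of the form (1a) across $\{x_n=0\}$, with the same bounds up to a factor $C$. The interior estimates apply to it. ∎

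Thus $U(t,s)$ and its adjoint map $L^2(\Omega)$ into Hölder functions. Factoring through an intermediate time, we obtain
$$U(t,s)f(y)=\int_\Omega K(t,y;s,x)f(x)\,dx,$$
where $K\ge0$ is continuous in $(x,y)\in\overline\Omega^2$ and $K(\cdot,\cdot\,;s,x)$ is a solution for $t>s$.

Subtracting a function of $t$ from $a_0$ multiplies all solutions by the same positive function of $t$. In Sections 1–3 we therefore assume $0\le a_0\le\omega(t)$. If $K_0$ is the kernel for $a_0=0$, comparison gives
$$K_0\le K\le \exp\Big(\int_s^t\omega\Big)K_0.\tag{0.2}$$

## 1. Estimates of the kernel

The methods of this section are classical [2], [7], [16], [17]. We give proofs because the dependence on the lower order terms matters. For an interval $[s,t]$ of length at most $1$, on which $|a|,|b|,|c|\le\beta$ with $\beta\ge1$, put
$$\tau:=t-s,\qquad E:=1+\beta^2\tau,\qquad\mu:=\int_s^t\omega .$$

**Lemma 1.1.** *Let $a_0=0$ and $\tau\le1$. Let $u\ge0$ be a solution on $(t-\tau,t+\tau]$, where $|a|,|b|,|c|\le\beta$. Then*
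$$u(t,x)\le\exp\big(C|x-y|^2/\tau+CE\big)\,u(t+\tau,y).$$

*Proof.* Take $m:=\lceil C(|x-y|^2/\tau+E)\rceil$ and $r:=\sqrt{\tau/m}$. For large $C$ we have $r\le\min(1/C_0,1/\beta)$, and $x$ is joined to $y$ in $\overline\Omega$ by a path of length at most $mr$. Apply Lemma 0.1 $m$ times along it. ∎

**Proposition 1.2.** *For all $x,y\in\overline\Omega$,*
$$\tau^{-n/2}e^{-C|x-y|^2/\tau-CE}\le K(t,y;s,x)\le\tau^{-n/2}e^{-|x-y|^2/(C\tau)+CE+\mu}.$$

*Proof.* By (0.2) we may take $a_0=0$. We may also take $a,b,c$ to vanish outside $[s,t]$.

Let $\psi$ be $\alpha$-Lipschitz for $d$, let $u$ be a solution, and put $z:=e^\psi u$. Then $\frac12\frac{d}{dt}\|z\|_2^2=-\mathcal B_t(e^{-\psi}z,e^\psi z)$, and the principal part of this form is $\int A(\nabla z-z\nabla\psi)\cdot(\nabla z+z\nabla\psi)$. By (0.1) and Young's inequality,
$$\|e^\psi U(t,s)e^{-\psi}\|_{2\to2}\le e^{C(\alpha^2+\beta^2)\tau}.\tag{1.1}$$
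If $A=G$, the mixed terms of the principal part cancel, and
$$\|e^\psi U(t,s)e^{-\psi}\|_{2\to2}\le e^{(\alpha^2+C\alpha\beta+C\beta^2)\tau}.\tag{1.2}$$

For $u\ge0$, Lemma 1.1 gives $u(t,y)\le e^{CE}u(t+\tau,y')$ whenever $|y-y'|\le\sqrt\tau$. Take the $L^2$ average in $y'$ and use (1.1) on $[s,t+\tau]$. The same argument applies to the adjoint, so
$$\|e^\psi U(t,s)e^{-\psi}\|_{2\to\infty}+\|e^\psi U(t,s)e^{-\psi}\|_{1\to2}\le C\tau^{-n/4}e^{C(\alpha^2+\beta^2)\tau}.\tag{1.3}$$
Compose these bounds on the two halves of $[s,t]$, with $\psi=\alpha d(x,\cdot)$. This gives
$$K\le C\tau^{-n/2}\exp\big(C(\alpha^2+\beta^2)\tau-\alpha d(x,y)\big),$$
and minimizing in $\alpha$ proves the upper bound.

The function equal to $1$ before time $s$ and to $U(\cdot,s)1$ afterwards is a solution. Hence $U(t,s)1\ge e^{-CE}$ by Lemma 1.1. Applied to the adjoint problem on $[s,s']$, where $s':=s+\tau/2$, this gives
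$$\int_\Omega K(s',z;s,x)\,dz\ge e^{-CE}.$$
By the upper bound, at least half of this integral comes from $|z-x|\le C\sqrt{\tau E}$, if $C$ is large. For some such $z$ we therefore have $K(s',z;s,x)\ge\tau^{-n/2}e^{-CE}$. Lemma 1.1, applied from $(s',z)$ to $(t,y)$, completes the proof. ∎

**Proposition 1.3.** *For each $\varepsilon>0$ and all $x,y\in\overline\Omega$,*
$$K(t,y;s,x)\ge\exp\Big(-\frac{d(x,y)^2+\varepsilon}{4\tau}-C_\varepsilon E\Big).\tag{1.4}$$
*If $A=G$, then also*
$$K(t,y;s,x)\le\exp\Big(-\frac{d(x,y)^2-\varepsilon}{4\tau}+C_\varepsilon E+\mu\Big).\tag{1.5}$$

*Proof.* Again let $a_0=0$. Fix a small $\theta>0$, and put $s_1:=s+\theta\tau$ and $s_2:=t-\theta\tau$.

For (1.5), use (1.3) on $[s,s_1]$ and $[s_2,t]$, and (1.2) on $[s_1,s_2]$, with $\psi=\alpha d(x,\cdot)$. We obtain
$$K\le C(\theta\tau)^{-n/2}\exp\big((1+C\theta)\alpha^2\tau+C_\theta\beta^2\tau-\alpha d(x,y)\big).$$
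Take $\alpha=d(x,y)/2\tau$ and $\theta$ small, and use $\tau^{-n/2}\le C_\varepsilon e^{\varepsilon/8\tau}$.

For (1.4), fix a finite set $Z\subset\Omega$ that is $\theta$-dense in $\overline\Omega$. Join each pair $p,q\in Z$ by a Lipschitz path $\xi:[0,1]\to\Omega$ with $G(\xi)^{-1}\xi'\cdot\xi'\le(d(p,q)+\theta)^2$. There are finitely many paths, so we can choose $r\le\theta$ such that all closed balls $\overline B(\xi(\sigma),r)$ lie in $\Omega$ and
$$G(z)^{-1}\xi'(\sigma)\cdot\xi'(\sigma)\le(d(p,q)+2\theta)^2\qquad\text{for }z\in B(\xi(\sigma),r).$$
Fix $\zeta\in C_c^\infty(B(0,r))$ with $\int\zeta^2=1$.

Given $x,y$, take $p,q\in Z$ within $\theta$ of them. Let $\eta$ be the corresponding path, reparametrized linearly by $[s_1,s_2]$. Put
$$\rho(\sigma,z):=\zeta(z-\eta(\sigma))^2,\qquad w:=\log K(\cdot,\cdot\,;s,x).$$
By Proposition 1.2, $w$ is bounded on $[s_1,s_2]\times\overline\Omega$. Testing the equation with $\rho e^{-w}$ gives
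$$\frac{d}{d\sigma}\int\rho w=\int\rho A\nabla w\cdot\nabla w+\int\rho(\eta'+a+b)\cdot\nabla w-\int(A\nabla w+a)\cdot\nabla\rho .$$
Since $|\nabla\rho|^2/\rho\le C_\theta$, the right side is at least
$$\int\rho\big[(1-\theta)G\nabla w\cdot\nabla w+\eta'\cdot\nabla w\big]-C_\theta\beta^2\ \ge\ -\frac{\int\rho\,G^{-1}\eta'\cdot\eta'}{4(1-\theta)}-C_\theta\beta^2 .$$

By Proposition 1.2, $w(s_1,\cdot)\ge-C\theta/\tau-CE$ on $B(p,r)$. By Lemma 1.1, $w(t,y)\ge w(s_2,z)-C\theta/\tau-CE$ for $z\in B(q,r)$. Integrating over $[s_1,s_2]$, we conclude that
$$w(t,y)\ge-\frac{(d(x,y)+C\theta)^2}{4(1-\theta)(1-2\theta)\tau}-\frac{C\theta}{\tau}-C_\theta E .$$
For small $\theta$ this is (1.4). ∎

## 2. Order, monotonicity and uniqueness

For $t\le0$ put $v(t):=U(0,t)^*1$, a positive continuous function on $\overline\Omega$, and define
$$[f]_t:=\int_\Omega|f|\,v(t).$$
If $f$ depends on time, $[f]_t$ means $[f(t)]_t$. For $s\le t\le 0$ we have $\int U(t,s)f\cdot v(t)=\int f\,v(s)$. Since $|p-q|=p+q-2\min(p,q)$, every solution $w$ satisfies
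$$[w]_s-[w]_t=2\big[\min\big(U(t,s)w^+(s),\,U(t,s)w^-(s)\big)\big]_t.\tag{2.1}$$
In particular $[w]_t$ is nonincreasing, and it is constant if $w\ge0$.

**Proposition 2.1.** *(i) $\mathcal C\ne\{0\}$, and its nonzero elements are positive on $\mathbb R\times\overline\Omega$.*

*(ii) If $\dim\mathcal C\ge N$, there are $u_1,\dots,u_N\in\mathcal C$ with $[u_i]_t=1$ and $\lim_{t\to-\infty}[\min(u_i,u_l)]_t=0$ for $i\ne l$.*

*(iii) If $\dim\mathcal C=N<\infty$, then $\mathcal C$ consists of the nonnegative combinations of $N$ of its elements.*

*Proof.* Normalize the solutions $U(\cdot,-j)1$ so that $[\,\cdot\,]_t=1$. At each fixed $t\le0$ they are bounded in $L^1(\Omega)$. Since $K$ is continuous, they are then precompact in $C(\overline\Omega)$ at each such time. A diagonal subsequence converges to a nonzero element of $\mathcal C$. A nonzero element is nonzero at all sufficiently early times, so it is positive by Proposition 1.2.

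Let $u_1,u_2\in\mathcal C$. We have $U(t,s)\min(u_1(s),u_2(s))\le\min(u_1(t),u_2(t))$, so the left side decreases as $s\downarrow-\infty$. Its limit $u_1\wedge u_2$ lies in $\mathcal C$ and dominates every global solution lying below both $u_1$ and $u_2$. Thus $\mathcal C-\mathcal C$ is an Archimedean vector lattice with positive cone $\mathcal C$. Moreover,
$$[u_1\wedge u_2]_0=\lim_{s\to-\infty}[\min(u_1,u_2)]_s .$$
An Archimedean vector lattice either contains infinitely many pairwise disjoint nonzero positive elements, or is isomorphic to some $\mathbb R^m$ with the coordinate order [12, §26]. This gives (ii) and (iii). ∎

For $k=0,1,\dots$ put $I_k:=[-k-1,-k]$ and $\gamma_k:=(\int_{I_k}\omega)^{1/2}$. Let $\beta_k$ be the least number $\ge1$ that bounds $|a|,|b|,|c|$ a.e. over $I_k$. On subintervals of $I_k$ we use $\tau,E,\mu$ as in Section 1, with $\beta=\beta_k$.

**Lemma 2.2.** *Given $\delta>0$ and $M_0\ge1$, there is $M=M(\delta,M_0)$ such that each $I_k$ contains an interval $[s,t]$ with*
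$$\frac{\delta^2}{4\tau}+\mu+M_0E\le\delta\gamma_k+M\beta_k .$$

*Proof.* Put $\Gamma:=(\gamma_k^2+M_0\beta_k^2)^{1/2}$, and divide $I_k$ into $m:=\lceil2\Gamma/\delta\rceil$ equal parts. On one of them $\mu\le\gamma_k^2/m$. There the left side is at most
$$\delta^2m/4+\Gamma^2/m+M_0\le\delta\Gamma+\delta^2/4+M_0 .$$
Finally, $\Gamma\le\gamma_k+\sqrt{M_0}\,\beta_k$ and $\beta_k\ge1$. ∎

**Theorem 2.3.** *For each $\delta>D$ there is $M=M(\delta,\Omega,\lambda,G)$ such that*
$$\sum_k e^{-\delta\gamma_k-M\beta_k}=\infty\tag{2.2}$$
*implies $\dim\mathcal C=1$.*

*Proof.* By Proposition 1.2 and (1.4), on any $[s,t]\subset I_k$,
$$\frac{\inf K}{\sup K}\ge\exp\Big(-\frac{\delta^2}{4\tau}-\mu-C_\delta E\Big),$$
where the extrema are over $(x,y)$. Here the factor $\tau^{n/2}$ has been absorbed using $\delta>D$. On the interval given by Lemma 2.2, the ratio is at least $\eta_k:=e^{-\delta\gamma_k-M\beta_k}$.

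For $f\ge0$ we have $U(t,s)f\ge\|f\|_1\inf K$ and $[f]_s\le\|f\|_1\|v(t)\|_1\sup K$. Hence
$$U(t,s)f\ge\eta_k[f]_s/\|v(t)\|_1 .$$

Let $u_1,u_2\in\mathcal C$ with $[u_1]_0=[u_2]_0=1$, and put $w:=u_1-u_2$. Then $[w^+]_s=[w^-]_s=\frac12[w]_s$, so (2.1) gives $[w]_t\le(1-\eta_k)[w]_s$. As $[w]_t$ is nonincreasing and at most $2$,
$$[w]_{-j}\le2\prod_{k\ge j}(1-\eta_k)=0\qquad\text{for every }j .$$
Therefore $w=0$. ∎

Condition (2.2) holds whenever $(\gamma_k,\beta_k)$ has a bounded subsequence. By recurrence, it holds almost surely for stationary, locally bounded random coefficients, with no integrability assumption.

## 3. The dimension of the cone

Suppose that $\dim\mathcal C\ge N\ge2$. Take $u_1,\dots,u_N$ from Proposition 2.1(ii), and put
$$f_i:=\Big(u_i-\max_{l\ne i}u_l\Big)^+ .$$

**Lemma 3.1.** *We have $[f_i]_t\to1$ as $t\to-\infty$. Choose one interval $[s,t]\subset I_k$ for each $k$, and set*
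$$\Delta_k:=\max_{i\ne l}\big[\min\big(U(t,s)f_i(s),\,U(t,s)f_l(s)\big)\big]_t .$$
*Then $\sum_k\Delta_k<\infty$.*

*Proof.* The first assertion follows from $0\le u_i-f_i\le\sum_{l\ne i}\min(u_i,u_l)$. For the second, note that $(u_i-u_l)^+\ge f_i$ and $(u_i-u_l)^-\ge f_l$. By (2.1), the bounded nonincreasing function $\sum_{i<l}[u_i-u_l]_t$ drops by at least $2\Delta_k$ on $I_k$. ∎

**Theorem 3.2.** *If $\sum_ke^{-(\gamma_k+\beta_k)/\kappa_1}=\infty$ for some $\kappa_1\ge1$, then $\dim\mathcal C\le C\kappa_1^n$.*

*Proof.* Let $m$ be a positive integer, to be chosen last. No constant $C$ below depends on $m$ or $N$. For a fixed $k$, put
$$\Gamma=\Gamma_k:=\lceil\gamma_k+\beta_k\rceil+m,\qquad L:=m\Gamma,\qquad\tau:=1/L,\qquad t_j:=-k-1+j\tau .$$

We first find a time step on which most of the mass moves by at most $C/m$. With $u:=N^{-1}\sum u_i$, consider the probability measure
$$d\mathbb P:=u(t_0,x_0)\prod_{j=1}^LK(t_j,x_j;t_{j-1},x_{j-1})\;v(t_L,x_L)\,dx_0\cdots dx_L$$
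on $\Omega^{L+1}$, with expectation $\mathbb E$. The pair $(x_{j-1},x_j)$ has density $u(t_{j-1},x)K(t_j,y;t_{j-1},x)v(t_j,y)$.

Since the total mass is $1$, the lower bound of Proposition 1.2 on $I_k$ gives $\|u(t_0)\|_1\|v(t_L)\|_1\le e^{C\Gamma^2}$. Now apply the upper bound to each factor $K$, and let $C_1$ be twice its constant. Bound the last Gaussian by its supremum $\tau^{-n/2}\le e^{nL}$, and integrate the others. As $L\le\Gamma^2$, we get
$$\mathbb E\exp\Big(\sum_j\frac{|x_j-x_{j-1}|^2}{C_1\tau}\Big)\le\|u(t_0)\|_1\|v(t_L)\|_1\,e^{CL+C\Gamma^2}\le e^{C\Gamma^2}.$$
By Jensen's inequality, the average over $j$ of $\mathbb E|x_j-x_{j-1}|^2$ is at most $C\tau^2\Gamma^2=C/m^2$. The average over $j$ of $\int_{t_{j-1}}^{t_j}\omega$ is at most $\Gamma/m$. By Chebyshev's inequality there is thus a step $[s,t]=[t_{j-1},t_j]$ with
$$\mu\le3\Gamma/m,\qquad\mathbb P(|x_j-x_{j-1}|>\ell)\le\tfrac14,\qquad\text{where }\ell:=C/m .$$

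Partition $\Omega$ into $J\le Cm^n$ Borel sets $X$ of Euclidean diameter at most $\ell$, independently of $k$. Let $X^*$ be the closed $\ell$-neighbourhood of $X$ in $\Omega$. The numbers $\ell^2/\tau$, $E$ and $\mu$ are all at most $C\Gamma/m$. Hence, by Proposition 1.2,
$$\inf_{X\times X^*}K\ge e^{-C_2\Gamma/m}\sup_{X\times X^*}K,\qquad C_2=C_2(\Omega,\lambda).\tag{3.1}$$

Suppose that $N\ge4J$, and put
$$p_{iX}:=\int_X\int_{X^*}f_i(s,x)K(t,y;s,x)v(t,y)\,dy\,dx\le1 .$$
For large $k$ we have $[f_i]_s\ge3/4$ for all $i$. Since $\sum f_i\le Nu$, it follows that $\sum_{i,X}p_{iX}\ge3N/4-N/4=N/2$. If each $X$ had at most one index $i$ with $p_{iX}\ge1/(4J)$, this sum would be less than $J+N/4\le N/2$. So some $X$ has two such indices, $i$ and $l$. By (3.1),
$$\Delta_k\ge\Big(\inf_{X\times X^*}K\Big)\min\Big(\int_Xf_i(s),\int_Xf_l(s)\Big)\int_{X^*}v(t)\ge\frac{e^{-C_2\Gamma_k/m}}{4J}.$$
For $m:=\lceil C_2\kappa_1\rceil$ this contradicts Lemma 3.1. Hence $\dim\mathcal C<4J\le C\kappa_1^n$. ∎

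Let $\delta_N$ be the maximum, over $N$-tuples of points of $\overline\Omega$, of their least mutual distance.

**Theorem 3.3.** *Let $A=G$, and let $(\overline\Omega,d)$ be isometric to a convex subset of a Euclidean space. For $N\ge2$ and $\delta>\delta_N$ there is $M=M(\delta,N,\Omega,\lambda,G)$ such that (2.2) implies $\dim\mathcal C<N$.*

*Proof.* Suppose that $\dim\mathcal C\ge N$. Choose $\varepsilon>0$ with $\delta_N^2+2(1+4D)\varepsilon\le\delta^2$. Partition $\Omega$ into $J$ Borel cells of $d$-diameter at most $\varepsilon$.

Let $[s,t]\subset I_k$ and $R:=(1+4D)\varepsilon/(4\tau)+C_\varepsilon E$. For cells $X\ni x$ and $Y\ni y$, Proposition 1.3 gives
$$e^{-R}e^{-d(x,y)^2/4\tau}\le K\le e^{R+\mu}e^{-d(x,y)^2/4\tau}\qquad\text{on }X\times Y.\tag{3.2}$$

For large $k$ we have $[f_i]_s\ge1/2$. So for each $i$ there are cells $X_i,Y_i$ with
$$\int_{X_i}\int_{Y_i}f_i(s,x)K(t,y;s,x)v(t,y)\,dy\,dx\ge\frac1{2J^2}.$$
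Pick $x_i\in X_i$ and $y_i\in Y_i$, and put
$$Z_{il}:=e^{-d(x_i,y_l)^2/4\tau}\int_{X_i}f_i(s)\int_{Y_l}v(t).$$
By (3.2), $Z_{ii}\ge z:=e^{-R-\mu}/(2J^2)$ for every $i$.

Identify $\overline\Omega$ with the convex set. It contains the $N$ midpoints $m_i:=(x_i+y_i)/2$, so $|m_i-m_l|\le\delta_N$ for some $i\ne l$. For this pair,
$$|x_i-y_l|^2+|x_l-y_i|^2-|x_i-y_i|^2-|x_l-y_l|^2=2(x_i-x_l)\cdot(y_i-y_l)\le2|m_i-m_l|^2\le2\delta_N^2 .$$
Thus $Z_{il}Z_{li}\ge z^2e^{-\delta_N^2/2\tau}$. Interchanging $i$ and $l$ if necessary, we have $Z_{il}\ge ze^{-\delta_N^2/4\tau}$.

Now bound $U(t,s)f_i(s)$ and $U(t,s)f_l(s)$ from below on $Y_l$, using (3.2). This gives
$$\Delta_k\ge e^{-R}\min(Z_{il},Z_{ll})\ge\frac1{2J^2}\exp\Big(-\frac{\delta^2}{4\tau}-\mu-2C_\varepsilon E\Big).$$
With $[s,t]$ chosen by Lemma 2.2, condition (2.2) contradicts Lemma 3.1. ∎

## 4. Equations with many positive solutions

We now drop the normalization $a_0\ge0$. In Theorem 4.1, $A=G$, $a=b=0$ and $c=c(x)\ge0$, and constants may depend on $\|c\|_\infty$. Let $H$ be the self-adjoint realization of $-\operatorname{div}G\nabla$ with condition (1b). Then $0\le e^{-\sigma H}1\le1$.

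**Theorem 4.1.** *Let $\gamma:(-\infty,0]\to[1,\infty)$ be nonincreasing and Lipschitz, with $\gamma(t)\to\infty$ as $t\to-\infty$. Let $(x_i)$ be a finite or infinite sequence in $\overline\Omega$. Let $\delta_i>0$ satisfy $d(x_i,x_l)\ge\delta_i$ for $l\ne i$, and*
$$\int_{-\infty}^0e^{-\delta_i\gamma+7\sqrt\gamma}\,dt<\infty\quad\text{for each }i.\tag{4.1}$$
*Then there is a potential $a_0$, with $\omega\le\gamma^2+C\gamma^{3/2}$ for $t\le0$, for which $\mathcal C$ contains linearly independent solutions $u_i$, one for each $x_i$.*

*Proof.* Let $F$ be the closure of $\{x_i\}$, and let $r(t):=\gamma(t)^{-1/2}$. Put
$$g(t,\cdot):=\mathbf 1_{\{d(\cdot,F)<r(t)\}},\qquad W(t,\cdot):=\mathbf 1_{\{d(\cdot,F)>3r(t)\}}.$$
Let $\tilde U$ be the evolution operator for the potential $-1-\gamma^2W$. The function
$$\phi(t):=\int_{-\infty}^t\tilde U(t,s)g(s)\,ds$$
satisfies $0\le\phi\le1$ and $\phi_t+H\phi+(1+\gamma^2W)\phi=g$.

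*Step 1: the potential.* We claim that for some $T<0$,
$$\phi(t,y)\ge\gamma(t)^{-3/2}/C\qquad\text{if }t\le T,\ d(y,F)<r(t).\tag{4.2}$$
Put $\tau:=\gamma(t)^{-3/2}$, and let $t-\tau\le s\le t-\tau/2$. For large $|t|$ we have $r(s)\ge r(t)-\tau$ and $\sqrt\tau=o(r(t))$. Moving from $y$ towards $F$ along a geodesic, we find a $d$-ball of radius $\sqrt\tau$ on which $g(s)=1$, with centre within $3\sqrt\tau$ of $y$. By Proposition 1.2, $e^{-(t-s)H}g(s)(y)\ge1/C$.

For $\sigma\in[s,t]$, the function $W(\sigma)$ vanishes within distance $r(t)$ of $y$. By the same proposition,
$$e^{-(t-\sigma)H}W(\sigma)(y)\le Ce^{-r(t)^2/(C\tau)}=Ce^{-\sqrt{\gamma(t)}/C}.$$
Duhamel's formula gives
$$\tilde U(t,s)g(s)\ge e^{-1}e^{-(t-s)H}g(s)-\int_s^t\gamma(\sigma)^2e^{-(t-\sigma)H}W(\sigma)\,d\sigma .$$
At $y$ the right side is at least $1/C$ for large $|t|$. Integration in $s$ proves (4.2).

Define
$$a_0:=-1-\gamma^2W+g/\phi\quad\text{for }t\le T,\qquad a_0:=0\quad\text{for }t>T,$$
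with $g/\phi:=0$ where $g=0$. By (4.2), $\omega\le\gamma^2+C\gamma^{3/2}$. The function $\phi$ solves (1a)+(1b) for $t\le T$. We redefine it for $t>T$ so that $\phi\in\mathcal C$.

*Step 2: the wells interact weakly.* Choose $T_i\le T$ with $6r(T_i)<\delta_i$. For $t\le T_i$ put
$$g_i(t,\cdot):=\mathbf 1_{\{d(\cdot,x_i)<r(t)\}},\qquad\phi_i(t):=\int_{-\infty}^t\tilde U(t,s)g_i(s)\,ds .$$
We claim that
$$0\le(\phi-\phi_i)(t,y)\le C\gamma^{n/4}e^{-\delta_i\gamma+6\sqrt\gamma}\qquad\text{if }t\le T_i,\ d(y,x_i)<r(t).\tag{4.3}$$

Freeze $\gamma$, $r$, $W$ and $h:=g-g_i$ at time $t$. At earlier times the source $g-g_i$ is no larger and the absorption $\gamma^2W$ is no smaller. Therefore
$$0\le\phi(t)-\phi_i(t)\le\psi:=(H+1+\gamma^2W)^{-1}h .$$
Following Agmon [1], we use the weight
$$\rho:=\min\big\{\delta_i-6r,\ (\delta_i-3r-d(\cdot,x_i))^+\big\}.$$
It equals $\delta_i-6r$ within distance $3r$ of $x_i$, and it vanishes within distance $3r$ of $F\setminus\{x_i\}$. Hence $G\nabla\rho\cdot\nabla\rho\le W$ a.e., and $\rho h=0$. Testing the equation for $\psi$ with $e^{2\gamma\rho}\psi$, and writing $z:=e^{\gamma\rho}\psi$, we get
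$$\int G\nabla z\cdot\nabla z+\gamma^2\int(W-G\nabla\rho\cdot\nabla\rho)z^2+\int z^2+\int_{\partial\Omega}cz^2=\int hz .$$
So $\|z\|_2\le|\Omega|^{1/2}$.

In $\{d(\cdot,x_i)<3r\}$, the function $\psi$ is a nonnegative stationary solution with potential $-1$. Lemma 0.1, at scale $r/C$, bounds $\psi(y)$ by $Cr^{-n/2}$ times the $L^2$ norm of $\psi$ on this set. Thus $\psi(y)\le Cr^{-n/2}e^{-\gamma(\delta_i-6r)}$, which gives (4.3).

*Step 3: the solutions.* By (4.2) and (4.3), for $t\le T_i$,
$$\partial_t\phi_i+H\phi_i-a_0\phi_i=g_i-\frac{g\phi_i}{\phi}\le g_i\,\frac{\phi-\phi_i}{\phi}\le Ce^{-\delta_i\gamma+7\sqrt\gamma}\,\phi .$$
Put $e_i(t):=C\int_{-\infty}^te^{-\delta_i\gamma+7\sqrt\gamma}$, which is finite by (4.1). Then $\phi_i-e_i\phi$ is a subsolution lying below $\phi$. Consequently $U(t,s)(\phi_i-e_i\phi)(s)$ increases, as $s\downarrow-\infty$, to a global solution $u_i$, and $u_i\ge\phi_i-e_i\phi$ for $t\le T_i$.

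Since $e_i(s)\to0$, we also have $u_i(t)=\lim_{s\to-\infty}U(t,s)\phi_i(s)$. Hence $u_i\ge0$, and every finite sum of distinct $u_i$ is at most $\phi$. By (4.2) and (4.3), $(u_i/\phi)(t,x_i)\to1$ as $t\to-\infty$. It follows that $(u_l/\phi)(t,x_i)\to0$ for $l\ne i$. So the $u_i$ are linearly independent. ∎

**Example 4.2.** A drift of size $O(\log|t|)$ can destroy uniqueness even when $a_0=0$. The mechanism is annealing with too fast a schedule, as in [8].

Take two balls $B_1,B_2\subset\Omega$ with disjoint closures. Take a smooth $\chi:\mathbb R^n\to[0,1]$ equal to $1$ near $\overline B_1$ and to $0$ near $\overline B_2$. Take a Lipschitz function $S\ge0$ that vanishes on $B_1\cup B_2$ and is at least $2$ where $\nabla\chi\ne0$. Let $A=I$ and let $a,a_0,c$ vanish. Put $b:=-\log|t|\,\nabla S$ for $t\le-1$, and $b:=0$ afterwards.

For $t\le-1$, the equation reads $\pi h_t=\operatorname{div}(\pi\nabla h)$, where $\pi:=|t|^{-S}$ satisfies $\pi_t\ge0$. The solution $h:=U(\cdot,s)\chi$ takes values in $[0,1]$, and
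$$\frac d{dt}\int(h-\chi)^2\pi\le\frac12\int|\nabla\chi|^2\pi+\int\pi_t .$$
Therefore, uniformly in $s<t$,
$$\int(h-\chi)^2\pi\le\frac{\|\nabla\chi\|_2^2}{2|t|}+\int_{\{S>0\}}|t|^{-S}\,dx ,$$
and the right side tends to $0$ as $t\to-\infty$. Letting $s\to-\infty$ along a subsequence gives an element of $\mathcal C$ that tends to $1$ in $L^2(B_1)$ and to $0$ in $L^2(B_2)$ as $t\to-\infty$. It is not proportional to the solution $1$. The cone is still finite-dimensional, by Theorem 3.2.

It remains to collect the results.

**Corollary 4.3.** *Assertions (a)–(d) of the Theorem hold. Moreover, in the setting of (d), let $\Theta$ be any function with $\Theta(t)/\log^2|t|\to\infty$ as $t\to-\infty$. Then there is $a_0$ with $\omega(t)\le\Theta(t)$ for all sufficiently negative $t$ and $\dim\mathcal C=\infty$.*

*Proof.* Let $\kappa<\infty$. Then $\gamma_k\le(\kappa+o(1))\log k$, and $\beta_k=o(\log k)$ by (2). So (2.2) holds, for any $M$, whenever $\kappa\delta<1$.

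Part (a) now follows from Theorem 2.3. Part (b) follows from Theorem 3.2 with $\kappa_1=1+\kappa$, together with Proposition 2.1(iii).

In (c), the space $(\overline\Omega,d)$ is isometric to a convex set, by the arclength parameter if $n=1$ and by the map $G^{-1/2}$ otherwise. For $N:=P(\kappa)+1$ we have $\kappa\delta_N<1$, so Theorem 3.3 applies.

For (d) with $\kappa_0<\infty$, take $P(\kappa_0)$ points at mutual distances at least $\delta_i:=1/\kappa_0$. Let
$$\gamma(t):=\kappa_0\log|t|+(\log|t|)^{3/4}\quad\text{for large }|t| .$$
Then (4.1) holds, and the potential of Theorem 4.1 has $\kappa\le\kappa_0$.

Finally, given $\Theta$, choose a nonincreasing Lipschitz $\gamma$ with $\gamma/\log|t|\to\infty$ and $2\gamma^2\le\Theta$ for large $|t|$. Then (4.1) holds for every $\delta_i>0$. Apply Theorem 4.1 to a convergent sequence of distinct points that does not contain its limit. This also proves (d) for $\kappa_0=\infty$. ∎
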